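# Corporate Culture and the Limits to Organizational Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott, Golub and Leduc (2023) show that workers in a large organization can sustain its culture voluntarily when production is an infinitely deep tree of tasks, and that the outcome is fragile. We determine when this is possible at every depth, and how fragile the outcome is. A tree with $L$ layers can sustain the effort of at most $\lambda L^3$ identical workers, to leading order. We find the exact constant $\lambda$ and the exact benefit that workers must receive, and we extend both to unequal workers. With $k$ workers, the smallest shock that causes a collapse has order $k^{-2}+(kL^3)^{-1/2}$. If the task network can be redesigned, order $k^2$ tasks and $\log k$ layers are necessary and sufficient to sustain a target culture, including the one a planner would choose on the infinite tree. No design removes the fragility.

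## 1. Introduction

A worker who helps to maintain a firm's norms bears the whole cost of doing so, and in a large firm has almost no effect on those norms. Such effort is rational only if output responds very sharply to culture. Elliott, Golub and Leduc (2023), henceforth EGL, observe that complex production can supply this response. Suppose every task needs several kinds of input, and every input depends on further inputs. Then the probability of completing a project jumps at a critical level of culture, and its slope just above that level is infinite.

EGL's main result, their Proposition 1, concerns an infinitely deep tree of tasks. It gives an equilibrium with positive effort when benefits exceed an unspecified bound and workers have comparable influence. It also shows that all such equilibria approach the critical level as the workforce grows, without giving a rate. For finite trees, their Online Appendix treats equilibria with almost no effort, and shows that any equilibrium above the critical level is fragile. The existence of productive equilibria on finite trees is illustrated numerically.

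On a finite tree the slope is finite, so free riding must prevail once the firm is large enough. This paper asks how large that is. There are three findings.

First, we give sharp conditions for voluntary effort, uniformly over all depths, finite or infinite. Each worker's cost must be below the benefit that worker obtains at the critical level. In addition, the effective number of workers must be below an explicit multiple of the *cube* of the depth.

Second, we find how close every productive equilibrium is to collapse. With $k$ identical workers, the margin has order $k^{-2}$ on very deep trees and order $k^{-1}$ on the shallowest trees that can sustain them. Once $k$ exceeds a constant multiple of the depth, equilibrium culture lies *below* the critical level. Most of the feasible range therefore lies outside EGL's finite-depth fragility result.

Third, we let tasks share inputs. A tree needs exponentially many tasks in $k^{1/3}$ to sustain $k$ workers. A suitably wired network needs only order $k^2$, which is optimal, and it can support a stronger culture than the tree does.

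The production model originates in Elliott, Golub and Leduc (2022). Our arguments draw on work on threshold public goods, on iteration near a tangency, and on amplification in Boolean circuits. Section 4.1 describes these debts.

## 2. Task networks of finite depth

### 2.1. Model

Fix integers $m,n\ge2$. A *task network* is a directed acyclic graph of tasks, all reachable from a root. Each task other than a leaf links to $mn$ distinct inputs, divided into $m$ types of $n$ each. The network has $L$ layers if all paths from the root to a leaf have length $L-1$.

Links operate independently with probability $\pi$, the strength of the culture. Leaves always succeed. Any other task succeeds if, for each type, it has an operating link to a successful input of that type. The *reliability* $\rho_G(\pi)$ of a network $G$ is the probability that its root succeeds.

Until Section 4, the network is the tree with $L$ layers. Its reliability satisfies
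$$
\rho_1=1,\qquad \rho_{L+1}(\pi)=F_\pi(\rho_L(\pi)),\qquad F_\pi(r)=f(\pi r),\qquad f(y)=(1-(1-y)^n)^m. \tag{1}
$$
The sequence $\rho_L(\pi)$ decreases to $\rho_\infty(\pi)$, the largest fixed point of $F_\pi$.

The ratio $f(y)/y$ has a unique maximizer $y_c\in(0,1)$, and $f''(y_c)<0$; see Section 5.1. We write $\varpi=3.14159\ldots$, since $\pi$ denotes culture, and define
$$
r_c=f(y_c),\quad \pi_c=\frac{y_c}{r_c},\quad \alpha=\frac{r_c}{\pi_c},\quad \beta=-\frac{\pi_c^2f''(y_c)}2,\quad \Lambda_L=\frac{\alpha\beta}{2\varpi^2}L^3 ,
$$
with $\Lambda_\infty=\infty$. The function $\rho_\infty$ vanishes below $\pi_c$ and jumps to $r_c$ at $\pi_c$. For $m=n=2$ we have $\pi_c=27/32$, $r_c=64/81$ and $\alpha\beta=8/9$.

### 2.2. How steep is the precipice?

When $\pi=\pi_c-\epsilon$, the recursion (1) lingers near $r_c$ for order $\epsilon^{-1/2}$ steps and then falls quickly. So $\rho_L$ drops at a distance of order $L^{-2}$ below $\pi_c$. Advancing the fall by one step requires a change in culture of order $L^{-3}$. This suggests a slope of order $L^3$, which the next two lemmas confirm.

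Let $g$ be the inverse of $F_{\pi_c}$ on $(0,r_c)$, and let $g^j$ be its $j$th iterate.

**Lemma 1.** *The limit*
$$
v(r)=\lim_{j\to\infty}\frac{\beta\,(r_c-g^j(r))^2}{(g^j)'(r)},\qquad 0<r<r_c,
$$
*exists and is positive. The function $\sqrt v$ is strictly concave, $v$ has a unique maximizer $\hat r\in(0,r_c)$, and $v(r)\sim\beta(r_c-r)^2$ as $r\uparrow r_c$. The solution of $\Phi'=v(\Phi)$, $\Phi(0)=\hat r$, is an increasing bijection from $\mathbb R$ to $(0,r_c)$.*

Set $v(r_c)=0$. The curve $\Phi$ will describe the drop in reliability. The region just above the drop is described by
$$
H(\tau)=\sqrt\tau\coth\sqrt\tau=1+\sum_{j\ge1}\frac{2\tau}{\tau+j^2\varpi^2},\qquad \tau>-\varpi^2 .
$$
Its derivative decreases strictly from $\infty$ to $0$, with $H'(0)=1/3$ and $H'(\tau)\sim1/(2\sqrt\tau)$ as $\tau\to\infty$. As $\tau\downarrow-\varpi^2$,
$$
H'(\tau)\sim\frac{2\varpi^2}{(\tau+\varpi^2)^2}\sim\frac{H(\tau)^2}{2\varpi^2}. \tag{2}
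$$

**Lemma 2.** *In (i) and (ii), take any sequence of pairs $(L,\pi)$ with $L$ finite, $L\to\infty$ and $\rho_L(\pi)\to r\in(0,r_c]$. Put $t=\alpha\beta L^2(\pi-\pi_c)$.*

*(i) If $r<r_c$, then $t\to-\varpi^2$. Whenever $t\to-\varpi^2$, eventually $\rho_L(\pi)<r_c$, and $\rho_L'(\pi)\sim\Lambda_L\,v(\rho_L(\pi))$.*

*(ii) If $r=r_c$, then $\rho_L'(\pi)\sim\alpha LH'(\tau)$ for some $\tau>-\varpi^2$ with $\tau=(1+o(1))t$.*

*(iii) Let $\pi_L=\rho_L^{-1}(\hat r)$. As $L\to\infty$, $\rho_L(\pi_L+s/\Lambda_L)\to\Phi(s)$ locally uniformly in $s$, and $\max_\pi\rho_L'(\pi)\sim v(\hat r)\Lambda_L$.*

*(iv) Outside any neighborhood of $\pi_c$, $\rho_L'$ is bounded uniformly in $L\le\infty$. As $\pi\downarrow\pi_c$, $\rho_\infty'(\pi)^2\sim\alpha/(4\beta(\pi-\pi_c))$.*

## 3. Voluntary investment in culture

### 3.1. The investment game

The game is EGL's. Each of $k$ workers chooses an effort $x_i\in[0,1]$, which costs $c(x_i)$ and yields a contribution $z_i=h(x_i)\in[0,\bar h]$. Here $\bar h=1-\underline\pi$, and $\underline\pi<\pi_c$ is the baseline culture. We work with contributions and their cost $C=c\circ h^{-1}$. Culture and payoffs are
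$$
\pi=\underline\pi+\sum_iw_{k,i}z_i,\qquad U_i=a_i\rho_L(\pi)-C(z_i),
$$
where the weights $w_{k,i}$ are positive and sum to one. Equilibrium means pure-strategy Nash equilibrium.

**Assumption 1.** The largest weight $w_k=\max_iw_{k,i}$ tends to zero. The benefits $a_i$ lie in a fixed interval $[\underline a,\bar a]\subset(0,\infty)$. We have $C(0)=0$, and on $[0,\bar h)$ the derivative $C'$ increases continuously and strictly from $0$ to $\infty$. The value $C(\bar h)\le\infty$ is the left limit.

This assumption is maintained throughout. EGL's proof likewise inverts $c'/h'$ and uses an upper bound on benefits. For exact constants we sometimes add the following.

**Assumption 2.** Either $kw_k$ is bounded, or $C(\bar h)>\bar a$.

The first alternative follows from EGL's hypothesis of bounded weight ratios. The second says that maximal effort costs more than success is worth, and places no further restriction on weights.

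Finite trees can have equilibria with tiny positive efforts. To set these aside, fix any $\delta\in(0,\pi_c-\underline\pi)$.

**Definition 1.** An equilibrium is *substantial* if its culture $\pi^*$ is at least $\underline\pi+\delta$.

On the infinite tree, these are exactly the equilibria with positive investment.

### 3.2. Equilibrium analysis

If reliability has slope $\mu$, worker $i$'s first-order condition is $C'(z_i)=a_iw_{k,i}\mu$. For $\pi\in(\underline\pi,1)$, define $\mu_k(\pi)$ and $z_i(\pi)$ as the unique solution of
$$
C'(z_i(\pi))=a_iw_{k,i}\,\mu_k(\pi)\ \text{ for all } i,\qquad \underline\pi+\sum_iw_{k,i}z_i(\pi)=\pi . \tag{3}
$$
Thus $\mu_k(\pi)$ is the slope needed to elicit culture $\pi$, and it measures the effective size of the workforce. Also define the heaviest burden,
$$
B_k(\pi)=\max_i C(z_i(\pi))/a_i .
$$
Both quantities increase with $\pi$, and neither depends on the network. We abbreviate $\mu_k=\mu_k(\pi_c)$ and $B_k=B_k(\pi_c)$.

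First-order conditions are not sufficient, because a worker may prefer a large cut in effort. To describe such cuts, put
$$
\Delta(r,y)=r-\Phi\big(\Phi^{-1}(r)-y/v(r)\big),\qquad 0<r<r_c,\quad y\ge0 .
$$
This is the reliability lost along $\Phi$, starting from $r$, when the tangent line predicts a loss of $y$. The *no-shirking condition* at $r$, for a worker with benefit $a$ and contribution $z$, is
$$
\frac{C(z)-C(z')}a\le\Delta\Big(r,\frac{C'(z)(z-z')}a\Big)\qquad\text{for all }z'\in[0,z]. \tag{4}
$$
If $z<\bar h$ and $C(z)<ar_c$, let $R(a,z)$ be the smallest $r\in[\hat r,r_c)$ satisfying (4). Lemma 5 shows that it exists and is at most $\hat r+C(z)/a$. When $B_k<r_c$, set $R_k=\max_iR(a_i,z_i(\pi_c))$.

**Proposition 1.** *For every small $\eta>0$ there are $\kappa>0$ and $\underline k$ such that the following hold for all $k>\underline k$ and all $L\le\infty$.*

*(a) A substantial equilibrium exists if*
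$$B_k(\pi_c+\eta)\le r_c-\eta\quad\text{and}\quad\mu_k(\pi_c+\eta)\le\kappa L^3 .$$
*None exists if*
$$B_k(\pi_c-\eta)\ge r_c+\eta\quad\text{or}\quad\mu_k(\pi_c-\eta)\ge(1+\eta)v(\hat r)\Lambda_L .$$

*(b) Suppose Assumption 2 holds. If $B_k\ge r_c+\eta$, no substantial equilibrium exists. If $B_k\le r_c-\eta$, then one exists when*
$$\mu_k\le(1-\eta)\,v(R_k)\Lambda_L,$$
*and none exists when*
$$\mu_k\ge(1+\eta)\,v(R_k)\Lambda_L .$$

Consider identical workers, with $a_i=a$ and $w_{k,i}=1/k$, and put $z_c=\pi_c-\underline\pi$. Then $B_k=C(z_c)/a$ and $\mu_k=kC'(z_c)/a$. The threshold benefit is therefore $C(z_c)/r_c$. Above that threshold, the largest sustainable workforce satisfies
$$
k_{\max}(L)\sim\frac{\alpha\beta\,a\,v(R(a,z_c))}{2\varpi^2\,C'(z_c)}\;L^3 .
$$

We turn to fragility. As in EGL, a shock lowers culture after efforts have been chosen.

**Definition 2.** Fix $\theta\in(0,1)$. The *margin* of an equilibrium is
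$$d=\inf\{s\ge0:\rho_L(\pi^*-s)\le\theta\rho_L(\pi^*)\}.$$

**Proposition 2.** *Take any sequence of substantial equilibria with $k\to\infty$ and arbitrary depths $L\le\infty$. Put $\mu=\mu_k(\pi^*)$. Then $L\to\infty$, $\pi^*\to\pi_c$ and $\mu\ge C'(\delta)/(\bar aw_k)$. Under Assumption 2, $\mu\sim\mu_k$. With or without that assumption,*
$$
d\asymp\mu^{-2}+(\mu L^3)^{-1/2}, \tag{5}
$$
*meaning that the ratio of the two sides is eventually bounded above and away from zero. More precisely:*

*(a) If $\mu/L^3\to0$, then reliability tends to $r_c$, and*
$$
d\sim\begin{cases}
\alpha/(4\beta\mu^2)&\text{if }\mu/L\to0,\\
(\varpi^2+\tau_0)/(\alpha\beta L^2)&\text{if }\mu/L\to\alpha H'(\tau_0)\text{ for some }\tau_0>-\varpi^2,\\
(\beta\mu\Lambda_L)^{-1/2}&\text{if }\mu/L\to\infty .
\end{cases}
$$

*(b) If reliability tends to $r<r_c$, then $r>0$, $\mu\sim v(r)\Lambda_L$, and $d\sim\Lambda_L^{-1}\int_{\theta r}^r ds/v(s)$.*

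*(c) Eventually $\pi^*>\pi_c$ if $\limsup\mu/L<\alpha/3$, and $\pi^*<\pi_c$ if $\liminf\mu/L>\alpha/3$.*

On the infinite tree, $d=\pi^*-\pi_c$ for large $k$, and every larger shock reduces reliability to zero. EGL's conclusion that this distance tends to zero thus improves to $O(w_k^2)$, with an exact asymptotic formula. The margin is far smaller than the influence of the most influential worker.

## 4. Discussion and extensions

### 4.1. Relation to earlier ideas

That a threshold can make each contributor pivotal is familiar from Palfrey and Rosenthal (1984) and Bagnoli and Lipman (1989). Nitzan and Romano (1990) and Al-Najjar and Smorodinsky (2000) study how uncertainty weakens pivotality. Here the threshold is smoothed by finite depth. Our existence proofs use a weighted potential in the sense of Monderer and Shapley (1996).

The inverse square-root passage time near a tangency is classical (Pomeau and Manneville, 1980; Kuehn, 2009). The function $v$ is the generator from the theory of regular iteration (Szekeres, 1958). The convergence to $\Phi$ is a real instance of parabolic implosion (Douady, 1994), and the use of Schwarzian derivatives follows Singer (1978). We need estimates of derivatives across the whole transition, so we prove Lemmas 1 and 2 directly.

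The next subsection uses the slope bound and amplification method of Moore and Shannon (1956), developed by Valiant (1984). Random layers of shrinking width appear in Hoory, Magen and Pitassi (2006) and in Papadimitriou, Petti and Vempala (2016). The latter also place a threshold by mixing two components, and obtain size inversely proportional to the square of its width. We adapt their construction to unreliable links and derive its consequences for equilibrium.

### 4.2. Choosing the task network

A tree can fail to sustain production even when production is efficient. With identical workers on the infinite tree, surplus can be positive exactly when
$$a>\min_{\pi\ge\pi_c}C(\pi-\underline\pi)/\rho_\infty(\pi).$$
Since $\rho_\infty$ has infinite slope at $\pi_c$, this minimum is strictly below the threshold $C(z_c)/r_c$ of Proposition 1.

Suppose now that management can choose any finite task network with the same $m$ and $n$.

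**Proposition 3.**

*(a) If a network with $N$ tasks and $L$ layers has a substantial equilibrium, then*
$$
(mn)^L\ge N\ge\frac4{mn}\,\pi^*(1-\pi^*)\,\mu_k(\pi^*)^2 .
$$
*Moreover, some shock of size at most $w_k$ lowers its reliability by at least $C(\delta)/\bar a$.*

*(b) Suppose Assumption 2 holds. Fix $\pi_0\in(\pi_c,1)$ and $\eta>0$ with $B_k(\pi_0)\le\rho_\infty(\pi_0)-\eta$ for all large $k$. Then, for large $k$, there are networks with $O(\mu_k(\pi_0)^2)$ tasks and $O(\log\mu_k(\pi_0))$ layers that have equilibria with $\pi^*\to\pi_0$ and reliability at least $\rho_\infty(\pi_0)-\eta$. Both orders are optimal among networks having equilibria with $\pi^*\to\pi_0$.*

With identical workers, the two orders are $k^2$ and $\log k$. Suppose the maximum of $a\rho_\infty(\pi)-C(\pi-\underline\pi)$ is positive. Any maximizer then lies in $(\pi_c,1)$ and satisfies the hypothesis of (b) for small $\eta$. Voluntary effort on a redesigned network can therefore come arbitrarily close to the planner's surplus per worker on the infinite tree.

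Part (a) gives the price. Sustaining such a culture takes order $k$ tasks *per worker*, and the outcome is fragile on every network.

### 4.3. Scope of the results

The cubic upper bound also applies to mixed and correlated equilibria. Suppose $\mu_k(\pi_c-\eta)\ge\max\rho_L'$. Then $U_i$ is strictly decreasing in $z_i$ above $z_i(\pi_c-\eta)$, whatever others do. Every profile of undominated actions thus has culture at most $\pi_c-\eta$.

The exact constant in Proposition 1(b) is proved for pure equilibria under Assumption 2. We do not decide the boundary cases $B_k\to r_c$ and $\mu_k\sim v(R_k)\Lambda_L$, and we do not treat the random trees of EGL's Online Appendix. Our existence results do not exclude a coexisting equilibrium with low effort.

## 5. Proofs

### 5.1. The reliability function

The Schwarzian derivative $S\phi=\phi'''/\phi'-\frac32(\phi''/\phi')^2$ vanishes for fractional linear maps and satisfies
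$$
S(\phi\circ\psi)=(S\phi\circ\psi)(\psi')^2+S\psi,\qquad \big((\phi')^{-1/2}\big)''=-\tfrac12(S\phi)(\phi')^{-1/2}\quad\text{if }\phi'>0 .
$$
Powers $y^p$ with $p\ge2$ have negative Schwarzian, so $Sf<0$ on $(0,1)$. Hence $(f')^{-1/2}$ has positive second derivative. It tends to infinity at both endpoints, so $f''$ is first positive and then negative, with a single zero.

The function $yf'-f$ has derivative $yf''$, starts at $0$ and ends at $-1$. It therefore has exactly one zero $y_c$ in $(0,1)$, and $f''(y_c)<0$. This zero maximizes $f(y)/y$, and $\pi_c<1$.

The positive fixed points of $F_\pi$ are the numbers $f(y)$ with $f(y)/y=1/\pi$. The slope of $F_\pi$ at such a point is $yf'(y)/f(y)$. There are none for $\pi<\pi_c$. For $\pi>\pi_c$ there are two, with slope above one at the lower and below one at the upper.

Since $\rho_L\le\rho_j$ for $L\ge j$, and $\rho_j(\pi_c)\downarrow r_c$,
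$$
L\to\infty\text{ and }\pi\to\pi_c\quad\Longrightarrow\quad\limsup\rho_L(\pi)\le r_c . \tag{6}
$$

Put $D_\pi(r)=r-F_\pi(r)$. At $\pi=\pi_c$, this function is positive on $(0,1]\setminus\{r_c\}$ and is asymptotic to $\beta(r-r_c)^2$ at $r_c$. Where $D_\pi(r)>0$, define
$$
E_\pi(r)=\frac{F_\pi'(r)D_\pi(r)}{D_\pi(F_\pi(r))}.
$$
The mean value theorem gives $E_\pi(r)=F_\pi'(r)/F_\pi'(\xi)$ for some $\xi\in(F_\pi(r),r)$. Consequently,
$$
\log E_\pi(r)=O(D_\pi(r)), \tag{7}
$$
uniformly for $\pi$ near $\pi_c$ and $r$ bounded away from zero.

**Proof of Lemma 1.** Omit the subscript $\pi_c$. The iterates $g^j(r)$ increase to $r_c$, and the chain rule gives
$$
\frac{D(g^j(r))}{(g^j)'(r)}=D(r)\prod_{i=1}^jE(g^i(r)).
$$
We have $\sum_{i>j}D(g^i(r))=r_c-g^j(r)$. By (7), the product converges locally uniformly, and
$$
v(r)=D(r)\prod_{i\ge1}E(g^i(r)). \tag{8}
$$
Thus $v$ is positive and continuous, $v\sim D$ at $r_c$, and $v(F(r))=F'(r)v(r)$.

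Let $\psi_j=1/(\beta(r_c-g^j))$. Then $(\psi_j')^{-1/2}\to\sqrt v$ locally uniformly. Since $SF<0$, we have $Sg>0$ and $S\psi_j=S(g^j)\ge Sg$. On each compact interval, the second derivatives of $(\psi_j')^{-1/2}$ are therefore eventually below a fixed negative number. So $\sqrt v$ is strictly concave.

The function $v$ tends to zero at $r_c$. It is not decreasing, because $v(F(r))=F'(r)v(r)<v(r)$ for small $r$. Hence it has a unique interior maximizer. Finally, $\int_{F(r)}^rds/v(s)$ is unchanged when $r$ is replaced by $F(r)$. The integral of $1/v$ thus diverges at both endpoints, which gives the claim about $\Phi$. ∎

**Proof of Lemma 2.** By the Weierstrass preparation theorem, for $(s,\pi)$ near $(r_c,\pi_c)$,
$$
D_\pi(s)=Q(s,\pi)\big((s-\bar r(\pi))^2-b(\pi)\big). \tag{9}
$$
Here $Q,\bar r,b$ are real analytic, with $Q(r_c,\pi_c)=\beta$, $\bar r(\pi_c)=r_c$ and $b(\pi_c)=0$. Differentiating in $\pi$ gives $b'(\pi_c)=\alpha/\beta$.

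Take a sequence as in (i) and (ii). Monotonicity forces $\pi\to\pi_c$. Write $r_j=\rho_j(\pi)$ and $D_j=r_j-r_{j+1}>0$.

*Step 1: the derivative as a sum.* Differentiating (1) gives
$$
\rho_{j+1}'=f'(\pi r_j)(r_j+\pi\rho_j'). \tag{10}
$$
It follows that
$$
\pi\rho_L'=\sum_{j<L}r_j\prod_{i=j}^{L-1}F_\pi'(r_i)=D_L\sum_{j<L}\frac{r_j}{D_j}P_j,\qquad P_j=\prod_{i=j}^{L-1}E_\pi(r_i).
$$
By (7), $\log(P_j/P_{j'})=O(|r_j-r_{j'}|)$ for $j,j'\le L$, where $P_L=1$.

Fix a small $\zeta>0$, and call $j<L$ *inner* if $|r_j-r_c|\le\zeta$. The estimates below hold far enough along the sequence. For the other indices, $D_j$ is bounded below by a positive constant depending on $\zeta$. Since $\sum D_j\le1$, there are $O_\zeta(1)$ such indices, and they contribute $O_\zeta(1)$ to $\sum r_jP_j/D_j$.

Put $\Gamma=v(r)/D_{\pi_c}(r)$ if $r<r_c$, and $\Gamma=1$ if $r=r_c$. We claim that $P_j=\Gamma(1+O(\zeta))$ for inner $j$. If $r=r_c$, compare $P_j$ with $P_L$. If $r<r_c$, fix $\nu$ with $g^\nu(r)>r_c-\zeta$. Then $r_{L-i}\to g^i(r)$ for $i\le\nu$, so $P_{L-\nu}=\Gamma(1+O(\zeta))$ by (7) and (8). Comparing $P_j$ with $P_{L-\nu}$ proves the claim.

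Since $\sum_{j<L}1/D_j\ge L-1\to\infty$ and $\zeta$ is arbitrary,
$$
\rho_L'\sim\alpha\,\Gamma D_L\sum_{j<L}\frac1{D_j}. \tag{11}
$$

*Step 2: sums as integrals.* Put $u=r_L-\bar r$. If $b\ge0$, then $\bar r+\sqrt b$ is a fixed point of $F_\pi$, so $u>\sqrt b$. In all cases we may therefore define
$$
T=\int_u^\infty\frac{ds}{s^2-b},\qquad I=\int_u^\infty\frac{ds}{(s^2-b)^2}.
$$
For inner $j$, we have $D_\pi'=O(\zeta)$ on $[r_{j+1},r_j]$, an interval of length $D_j$. So $D_\pi=D_j(1+O(\zeta))$ there. By (9), for $p=1,2$,
$$
D_j^{1-p}=(1+O(\zeta))\,\beta^{-p}\int_{r_{j+1}}^{r_j}\frac{ds}{((s-\bar r)^2-b)^p}.
$$
Because $F_\pi(r_c+\zeta)>r_c+\zeta/2$, these intervals cover the part of $[r_L,\infty)$ within $\zeta/2$ of $r_c$. The rest of that half-line contributes $O_\zeta(1)$ to each integral. Summing over $j$, and using that both sums diverge, we obtain $T\sim\beta L$ and $I\sim\beta^2\sum_{j<L}1/D_j$. With (11),
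$$
\rho_L'\sim\alpha\beta^{-2}\,\Gamma D_L\,I . \tag{12}
$$

*Step 3: evaluation.* Let $\tau=bT^2$, so that $\tau=(1+o(1))t$. Evaluating the integral for $T$ gives $\tau>-\varpi^2$ and $u=H(bT^2)/T$. Differentiate this identity and the definition of $T$ with respect to $b$, holding $T$ fixed. The two expressions for $\partial u/\partial b$ give
$$
(u^2-b)I=TH'(\tau). \tag{13}
$$
If $r=r_c$, then $\Gamma=1$ and $D_L\sim\beta(u^2-b)$. Equations (12) and (13) prove (ii).

If $r<r_c$, then $H(\tau)=uT\to-\infty$, so $\tau$ and $t$ tend to $-\varpi^2$. Whenever they do, (13) and (2) give
$$
I=\frac{T^3H'(\tau)}{H(\tau)^2-\tau}\sim\frac{T^3}{2\varpi^2},\qquad\text{and hence}\qquad\rho_L'\sim\Lambda_L\Gamma D_L .
$$
If $r<r_c$, then $\Gamma D_L\to v(r)$. If $r=r_c$, then $uL\to-\infty$, while $b$ and $\bar r-r_c$ are $O(L^{-2})$. So $r_L<r_c$ eventually, and $D_L\sim\beta(r_c-r_L)^2\sim v(r_L)$. This proves (i).

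Parts (i) and (ii) together imply
$$
\rho_L(\pi)\to r\in(0,r_c]\quad\Longrightarrow\quad\rho_L'(\pi)/\Lambda_L\to v(r). \tag{14}
$$
Indeed, (i) covers subsequences with $t\to-\varpi^2$. If $t$ stays away from $-\varpi^2$, then $r=r_c$ and (ii) gives $\rho_L'=O(L)$.

*Step 4: part (iv).* On a compact set that excludes $\pi_c$, $\rho_j\to\rho_\infty$ uniformly by Dini's theorem, and $F_\pi'(\rho_\infty(\pi))<1$. By (10), there is $\chi<1$ such that $\rho_{j+1}'\le\max f'+\chi\rho_j'$ on this set for all large $j$. This bounds $\rho_L'$ uniformly over finite $L$. The implicit function theorem handles $L=\infty$. Just above $\pi_c$ we have $\rho_\infty=\bar r+\sqrt b$, and differentiation gives the stated asymptotic.

*Step 5: part (iii).* Since (i) holds along every sequence, $\Lambda_L(\rho_L^{-1})'\to1/v$ locally uniformly on $(0,r_c)$. Integrating gives
$$
\Lambda_L(\rho_L^{-1}(r)-\pi_L)\to\Phi^{-1}(r)\quad\text{locally uniformly in }r, \tag{15}
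$$
and inverting gives the first claim.

Next, $\rho_L'(\pi_L)\sim v(\hat r)\Lambda_L$. For the matching upper bound, let $\pi$ maximize $\rho_L'$. Then $\pi\to\pi_c$ by (iv). By (6) and (14), only the case $\rho_L(\pi)\to0$ remains. Choose $\zeta\in(0,r_c)$ with $f'\le1/2$ on $[0,\zeta]$, and let $j\le L$ be the first index with $r_j\le\zeta$. Then $j\to\infty$ and $r_j\ge F_\pi(\zeta)$, so (14) gives $\rho_j'\le(v(\hat r)+o(1))\Lambda_L$. For $i\ge j$, (10) gives $\rho_{i+1}'\le(1+\rho_i')/2$. Hence $\rho_L'\le\max\{1,\rho_j'\}$, as required. ∎

### 5.2. Equilibrium

In Lemmas 3(i) and 4, $\rho$ is the reliability of any finite network or of the infinite tree. Some worker in (3) contributes at least $\pi-\underline\pi$, so
$$
\mu_k(\pi)\ge\frac{C'(\pi-\underline\pi)}{\bar aw_k}. \tag{16}
$$

**Lemma 3.**

*(i) A substantial equilibrium has $\pi^*<1$ and contributions $z_i(\pi^*)$. It satisfies $\rho'(\pi^*)=\mu_k(\pi^*)$ and $\rho(\pi^*)\ge B_k(\pi^*)\ge C(\delta)/\bar a$.*

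*(ii) Along substantial equilibria on trees with $k\to\infty$, we have $L\to\infty$ and $\pi^*\to\pi_c$.*

*(iii) Suppose Assumption 2 holds. Let $\pi,\pi'\to\pi_0\in(\underline\pi,1)$ as $k\to\infty$, with $B_k(\pi)\le1$. Then the $z_i(\pi)$ stay uniformly away from $\bar h$, and*
$$
\mu_k(\pi')\sim\mu_k(\pi),\qquad\max_i|z_i(\pi')-z_i(\pi)|\to0,\qquad B_k(\pi')-B_k(\pi)\to0 .
$$

*Proof.* (i) On the infinite tree, $\pi^*<\pi_c$ is impossible because a contributor would gain by withdrawing. So is $\pi^*=\pi_c$, because some worker has $z_i<\bar h$ and faces an infinite marginal benefit. Thus, in all cases, $\rho$ is continuously differentiable near $\pi^*$. Since $C'(0)=0$, $\rho'\ge0$ and $C'\to\infty$ at $\bar h$, every worker has $z_i<\bar h$ and $C'(z_i)=a_iw_{k,i}\rho'(\pi^*)$. Contributing nothing guarantees a nonnegative payoff, and some worker contributes at least $\delta$. This gives the inequalities.

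(ii) By (i) and (16), $\rho_L'(\pi^*)\to\infty$. Each $\rho_L$ with $L$ finite is a polynomial, so $L\to\infty$. Lemma 2(iv) gives $\pi^*\to\pi_c$.

(iii) We first show that $w_k\mu_k(\pi)$ is bounded. By (3), this is equivalent to the first assertion. If $C(\bar h)>\bar a$, it follows from $C(z_i(\pi))\le\bar a$.

Suppose instead that $kw_k$ is bounded and that $w_k\mu_k(\pi)\to\infty$ along a subsequence. Then $\mu_k(\pi)/k\to\infty$. For any $\epsilon>0$, workers of weight below $\epsilon/k$ have total weight at most $\epsilon$, and all other contributions tend uniformly to $\bar h$. This gives $\pi\to1$, a contradiction.

Now the workers with $z_i(\pi)\ge(\pi_0-\underline\pi)/2$ have total weight bounded away from zero. Their marginal costs lie in a fixed compact subset of $(0,\infty)$. Multiplying $\mu_k(\pi)$ by $1\pm\epsilon$ therefore moves the culture in (3) by an amount bounded away from zero. Hence $\mu_k(\pi')\sim\mu_k(\pi)$. The remaining claims follow by uniform continuity. ∎

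Define $K(\pi)=\sum_iC(z_i(\pi))/a_i$. By (3) and strict convexity, the profile $z(\pi)$ uniquely minimizes $\sum_iC(z_i)/a_i$ among profiles with culture $\pi$, and $K'(\pi)=\mu_k(\pi)$.

**Lemma 4.** *Let $\pi^-\in(\underline\pi,1)$. Then $\rho-K$ has a maximizer $\pi^*$ on $[\pi^-,1)$, and the following hold.*

*(i) We have $\pi^*\le\pi^-+1/\mu_k(\pi^-)$. At $z(\pi^*)$, no deviation that leaves culture at least $\pi^-$ is profitable.*

*(ii) Suppose $\pi^-<\pi^+$, $\ \pi^++1/\mu_k(\pi^-)\le\bar\pi<1$, and*
$$
\rho(\pi^+)-\rho(\pi^-)\ge B_k(\bar\pi)+\mu_k(\bar\pi)(\pi^+-\pi^-). \tag{17}
$$
*Then $z(\pi^*)$ is an equilibrium, and $\rho(\pi^*)\ge\rho(\pi^+)-\mu_k(\bar\pi)(\pi^+-\pi^-)$.*

*Proof.* A maximizer exists because $\rho$ is upper semicontinuous, $\rho'$ is bounded near $1$, and $K'\to\infty$ at $1$. The inequality $K(\pi^*)-K(\pi^-)\le1$ gives the bound in (i). The profile $z(\pi^*)$ maximizes $\rho(\pi)-\sum_jC(z_j)/a_j$ among profiles with culture at least $\pi^-$. A deviation by worker $i$ changes this expression and $U_i/a_i$ by the same amount. This proves (i).

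For (ii), optimality gives
$$\rho(\pi^*)\ge\rho(\pi^+)-K(\pi^+)+K(\pi^-)\ge\rho(\pi^+)-\mu_k(\bar\pi)(\pi^+-\pi^-).$$
Since $\pi^*\le\bar\pi$, (17) shows that each worker's payoff is at least $a_i\rho(\pi^-)$. No deviation to a culture below $\pi^-$ pays more. ∎

**Lemma 5.** *For $y>0$, $\Delta(r,y)$ is strictly increasing in $r$. On $\{(a,z):0\le z<\bar h,\ C(z)<ar_c\}$, the function $R$ is well defined, upper semicontinuous, and at most $\hat r+C(z)/a$.*

*Proof.* The inverse of $\Delta(r,\cdot)$ is
$$
\ell\mapsto\int_0^\ell\frac{v(r)}{v(r-s)}\,ds,\qquad0\le\ell<r .
$$
By Lemma 1, $\log v$ is strictly concave. The integrand therefore decreases strictly in $r$ for $s>0$, which proves the first claim.

Write $\ell=(C(z)-C(z'))/a$ and $y=C'(z)(z-z')/a$. Convexity gives $\ell\le y$. If $\ell<r$ and $v(r-\ell)\ge v(r)$, the integrand is at most one, so $\Delta(r,y)\ge\ell$. This verifies the inequality in (4) whenever $\ell\le r-\hat r$. Because $v(r_c)=0$, it also verifies it for all $\ell\le C(z)/a$ when $r$ is close to $r_c$. Condition (4) is closed in $r$, so $R$ exists and obeys the stated bound.

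Finally, let $r\in(R(a,z),r_c)$. Suppose (4) fails at $r$ along a sequence $(a_j,z_j,z_j')\to(a,z,z')$. Then $\ell_j>r-\hat r>0$, so the limit has $y>0$. We obtain $\ell\ge\Delta(r,y)>\Delta(R(a,z),y)\ge\ell$, a contradiction. This proves upper semicontinuity. ∎

**Proof of Proposition 1.** It suffices to rule out a sequence of counterexamples with $k\to\infty$. We pass to subsequences freely.

*Part (a).* Suppose substantial equilibria exist. Lemma 3 and (6) give
$$B_k(\pi_c-\eta)\le\rho_L(\pi^*)\le r_c+o(1).$$
For finite $L$, Lemma 2(iii) also gives
$$\mu_k(\pi_c-\eta)\le\rho_L'(\pi^*)\le(1+o(1))v(\hat r)\Lambda_L.$$
This proves the nonexistence claim.

For existence, the hypothesis and (16) force $L\to\infty$. For finite $L$, define $\pi^\pm$ by $\rho_L(\pi^-)=\eta/4$ and $\rho_L(\pi^+)=r_c-\eta/4$. Both tend to $\pi_c$. By (15), $\pi^+-\pi^-\le M/L^3$ for a constant $M=M(\eta)$. For $L=\infty$, take $\pi^+=\pi_c$ and $\pi^-=\pi_c-\mu_k(\pi_c+\eta)^{-2}$. With $\kappa=\eta/(2M)$ and $\bar\pi=\pi_c+\eta$, Lemma 4(ii) applies for large $k$. The resulting equilibrium is substantial because $\pi^*\ge\pi^-$.

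*Part (b): preliminaries.* If substantial equilibria exist, Lemma 3 and (6) give $B_k=B_k(\pi^*)+o(1)\le r_c+o(1)$. This proves the first claim.

From now on, let $B_k\le r_c-\eta$. By Lemma 3(iii), the pairs $(a_i,z_i(\pi_c))$ lie in a fixed compact subset of the domain of $R$. By Lemma 5, we may assume $R_k\to\bar R\in[\hat r,r_c)$.

We will use the following limit twice. Suppose $L\to\infty$, $\rho_L(\pi^*)\to r\in(0,r_c)$ and $\rho_L'(\pi^*)=\mu_k(\pi^*)$. Take workers with $(a_i,z_i(\pi^*))\to(a,z)$. Lemma 3(iii) gives $z_i(\pi_c)\to z$ as well. By (3) and (14), $\Lambda_Lw_{k,i}\to C'(z)/(av(r))$. If these workers deviate to contributions tending to $z'\le z$, then Lemma 2(iii) and (15) show that
$$
\text{the loss of reliability tends to }\Delta\big(r,\,C'(z)(z-z')/a\big). \tag{18}
$$

*Nonexistence.* Suppose $\mu_k\ge(1+\eta)v(R_k)\Lambda_L$ and substantial equilibria exist, with reliability tending to $r\in(0,r_c]$. By Lemma 3, $\mu_k\sim\rho_L'(\pi^*)$. So (14) gives $v(r)\ge(1+\eta)v(\bar R)>0$, and $r<r_c$.

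Apply (18) to workers who attain the maximum defining $R_k$. They have no profitable deviation, so their limit $(a,z)$ satisfies (4) at $r$. By Lemma 5 it also satisfies (4) at $r'=\max\{r,\hat r\}$, and
$$\hat r\le\bar R\le R(a,z)\le r'.$$
Hence $v(r)\le v(r')\le v(\bar R)$, a contradiction.

*Existence.* Suppose $\mu_k/\Lambda_L\to p\le(1-\eta)v(\bar R)$. Then $L\to\infty$. If $p=0$, take $\pi^\pm$ as in part (a) and $\bar\pi=\pi^++1/\mu_k(\pi^-)$. By Lemma 3(iii), the right side of (17) is at most $r_c-\eta+o(1)$. Lemma 4(ii) gives the equilibrium.

If $p>0$, let $r\in(\bar R,r_c)$ solve $v(r)=p$, and take $\pi^*$ from Lemma 4 with $\pi^-=\pi_L$. Then $\pi^*\to\pi_c$, so $\mu_k(\pi_L)\sim\mu_k(\pi^*)\sim p\Lambda_L$. Since $\rho_L'(\pi_L)\sim v(\hat r)\Lambda_L$ and $v(\hat r)>p$, the maximizer is interior. Thus $\rho_L'(\pi^*)=\mu_k(\pi^*)$. By (6) and (14), every limit point of $\rho_L(\pi^*)$ lies in $[\hat r,r_c]$ and solves $v=p$. So $\rho_L(\pi^*)\to r$.

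Suppose some worker has a profitable deviation for infinitely many $k$. By Lemma 4(i), it takes reliability below $\hat r$. Pass to a limit $(a,z,z')$, and define $\ell$ and $y$ as in Lemma 5. By (18),
$$
\ell\ge\Delta(r,y)\ge r-\hat r>0 ,
$$
so $y>0$. But every pair $(a_i,z_i(\pi_c))$ satisfies (4) at $R_k$, so $(a,z)$ satisfies it at $\bar R$. Hence $\ell\le\Delta(\bar R,y)<\Delta(r,y)$, a contradiction. Therefore $z(\pi^*)$ is a substantial equilibrium for large $k$. ∎

**Proof of Proposition 2.** The assertions preceding (5) follow from Lemma 3 and (16). Also, $\mu=\rho_L'(\pi^*)$, and all limit points of $r^*=\rho_L(\pi^*)$ lie in $(0,r_c]$.

If $L=\infty$, then $\pi^*>\pi_c$, $r^*\to r_c$, and eventually $d=\pi^*-\pi_c$. Lemma 2(iv) gives $d\sim\alpha/(4\beta\mu^2)$. Now let $L$ be finite, so that $\rho_L(\pi^*-d)=\theta r^*$. Part (b) follows from (14) and (15).

In part (a), (14) forces $r^*\to r_c$. Apply Lemma 2(ii) at $\pi^*$ and Lemma 2(i) at $\pi^*-d$. This gives
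$$
\mu\sim\alpha LH'(\tau),\qquad\alpha\beta L^2d=(1+o(1))\tau+\varpi^2+o(1).
$$
If $\mu/L\to0$, then $\tau\sim\alpha^2L^2/(4\mu^2)\to\infty$. If $\mu/L\to\alpha H'(\tau_0)$, then $\tau\to\tau_0$. These yield the first two formulas.

If $\mu/L\to\infty$, then $\tau\to-\varpi^2$. So $\alpha\beta L^2(\pi-\pi_c)\to-\varpi^2$ uniformly for $\pi\in[\pi^*-d,\pi^*]$, and Lemma 2(i) applies uniformly on this interval. Hence
$$
\Lambda_Ld\sim\int_{\theta r^*}^{r^*}\frac{ds}{v(s)}\sim\frac1{\beta(r_c-r^*)},\qquad\mu\sim\Lambda_L\,\beta(r_c-r^*)^2 .
$$
Eliminating $r_c-r^*$ gives the third formula.

By (14), every subsequence has a further subsequence covered by (b) or by one of the three cases of (a). Each case satisfies (5), so (5) holds along the whole sequence.

For (c), on subsequences with $r^*\to r_c$, the difference $\pi^*-\pi_c$ eventually has the sign of $\tau$. The claim follows because $H'$ is decreasing and $H'(0)=1/3$. In case (b), $\mu/L\to\infty$, and $\pi^*<\pi_c$ by Lemma 2(i). ∎

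### 5.3. Network design

**Lemma 6.** *Fix $\pi_0\in(\pi_c,1)$ and $\eta>0$. For all small $\epsilon>0$ there is a task network $G$ with $O(\epsilon^{-2})$ tasks and $O(\log(1/\epsilon))$ layers such that*
$$
\rho_G(\pi_0+\epsilon)-\rho_G(\pi_0-\epsilon)\ge\rho_\infty(\pi_0)-\eta .
$$

*Proof.* Write $F=F_{\pi_0}$, and let $r_u$ be its lower positive fixed point. Choose $\gamma>1$ and $\zeta>0$ so that $[r_u-\zeta,r_u+\zeta]\subset(0,\rho_\infty(\pi_0))$ and $F'\ge\gamma^2$ on this interval.

*Components.* A *ladder* with $L_0$ layers has $mn$ tasks in each layer below the root, and each nonleaf task uses the whole next layer as its inputs. Its root fails if all links out of one layer fail. Its reliability is thus at most $(1-(1-\pi)^{(mn)^2})^{L_0-2}$.

Fix $L_0$ so that this is below $r_u$ at $\pi_0$. The tree with $L_0$ layers has reliability above $r_u$ there. Some lottery between the ladder and the tree therefore has expected reliability $q(\pi)$ with $q(\pi_0)=r_u$. Put $\sigma=q'(\pi_0)/3$, which is positive because $\rho_{L_0}'(\pi_0)>0$.

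*Construction.* Let $t_j=\sigma\epsilon\gamma^j$, and let $J$ be the last index with $t_J\le\zeta$. For a large constant $A$, put $W_j=\lceil A\gamma^j/t_j^2\rceil$. Build a random network as follows.

- Level $0$ consists of the roots of $W_0$ disjoint components, drawn independently from the lottery.
- For $j<J$, level $j+1$ has $W_{j+1}$ tasks. Each independently draws a uniformly random ordered list of $mn$ distinct inputs from level $j$.
- On top is a tree with a fixed number $L_1$ of layers. Its leaves are distinct, uniformly chosen tasks of level $J$.

Since $\gamma^j/t_j^2$ decreases geometrically, the network has $O(\epsilon^{-2})$ tasks and $O(\log(1/\epsilon))$ layers.

*Reliability.* Let $X_j$ be the fraction of successful tasks at level $j$. Probabilities below are over both the wiring and the operation of links. Given levels $0,\dots,j$, the tasks of level $j+1$ succeed independently. Their success probability is within $(mn)^2/W_j$ of $F_\pi(X_j)$, by comparison with sampling with replacement.

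Take $\pi=\pi_0+\epsilon$. For small $\epsilon$ we have $q(\pi)\ge r_u+2t_0$, so Chebyshev's inequality gives $\Pr(X_0<r_u+t_0)\le1/(4A)$. If $X_j\ge r_u+t_j$ and $A$ is large, the success probability at the next level is at least
$$
r_u+\gamma t_{j+1}-\frac{(mn)^2t_{j+1}}A\ \ge\ r_u+t_{j+1}+\frac{\gamma-1}2\,t_{j+1}.
$$
By Chebyshev's inequality, the conditional probability that $X_{j+1}<r_u+t_{j+1}$ is at most $1/(A(\gamma-1)^2\gamma^{j+1})$. Summing over $j$ shows that $X_J\ge r_u+\zeta/\gamma$ with probability $1-O(1/A)$, uniformly in $\epsilon$. The same argument with inequalities reversed gives $X_J\le r_u-\zeta/\gamma$ with probability $1-O(1/A)$ when $\pi=\pi_0-\epsilon$.

Given $X_J$, the root succeeds with probability $F_\pi^{L_1-1}(X_J)+O(1/W_J)$, and $W_J\to\infty$ as $\epsilon\to0$. The iterates of $F$ carry $r_u+\zeta/\gamma$ to $\rho_\infty(\pi_0)$ and $r_u-\zeta/\gamma$ to $0$ in the limit. Choosing $L_1$ and $A$ large thus makes the expectation of $\rho_G(\pi_0+\epsilon)-\rho_G(\pi_0-\epsilon)$ at least $\rho_\infty(\pi_0)-\eta$ for small $\epsilon$. Some wiring achieves at least this value. Deleting tasks that are unreachable from the root does not change its reliability. ∎

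**Proof of Proposition 3.** (a) The first inequality holds because each task has at most $mn$ inputs. Let $Y$ be the number of operating links. Differentiating the product measure gives
$$
\pi(1-\pi)\rho_G'(\pi)=\operatorname{Cov}(\mathbf 1_{\text{root succeeds}},Y)\le\tfrac12\sqrt{mnN\pi(1-\pi)},
$$
by the Cauchy–Schwarz inequality. Lemma 3(i) gives $\rho_G'(\pi^*)=\mu_k(\pi^*)$, and the bound on $N$ follows.

Some worker contributes $z_i\ge\delta$ and does not gain by contributing nothing. So $\rho_G(\pi^*)-\rho_G(\pi^*-w_{k,i}z_i)\ge C(\delta)/\bar a$, where $w_{k,i}z_i\le w_k$.

(b) Apply Lemma 6 with $\eta/2$ in place of $\eta$ and with $\epsilon=\eta/(8\mu_k(\pi_0))$, which tends to zero by (16). Put $\pi^\pm=\pi_0\pm\epsilon$ and $\bar\pi=\pi^++1/\mu_k(\pi^-)$. The left side of (17) is at least $\rho_\infty(\pi_0)-\eta/2$. By Lemma 3(iii), the right side is at most $\rho_\infty(\pi_0)-3\eta/4+o(1)$. Lemma 4 yields an equilibrium with $\pi^*\to\pi_0$ and reliability at least $\rho_\infty(\pi_0)-3\eta/4-o(1)$.

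Conversely, any equilibria with $\pi^*\to\pi_0$ have $\mu_k(\pi^*)\sim\mu_k(\pi_0)$ by Lemma 3(iii). Part (a) then shows that both orders are optimal. ∎
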